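\documentclass[journal]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{prot}{Protocol}
\newtheorem{exam}{Example}
\newtheorem{remark}{Remark}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}

\begin{document}

\title{A Short Proof of the Capacity of Quantum Private Information Retrieval from MDS-Coded and Colluding Servers}
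\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Quantum private information retrieval (QPIR) lets a user obtain one of $m$ classical files from $n$ entangled servers while hiding which one. For $[n,k]$-MDS coded storage and $t$ colluding servers, Allaix \emph{et al.} found the capacity $\min\{1,2(n-k-t+1)/n\}$ for two classes of schemes induced from strongly linear PIR, and for all schemes when $t=1$ and $m\to\infty$. This paper gives a short, self-contained proof. For $m\to\infty$, one chain-rule argument replaces both of their converse bounds, and it covers every scheme and every $t$. The same argument proves the asymptotic form of the classical capacity conjecture of Freij-Hollanti \emph{et al.} The exact capacity of the two classes follows by linear algebra for $m\ge n/(n-k-t+1)$. The original statement has no condition on $m$, and we show by example that one is needed.
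\end{abstract}

\section{Introduction}

Private information retrieval (PIR), introduced by Chor \emph{et al.}~\cite{chor}, is the task of downloading one of $m$ files without disclosing its index. Suppose that the files are stored on $n$ servers with an $[n,k]$ maximum distance separable (MDS) code, and that any $t$ servers may collude. Throughout, we write
\[
\kappa=k+t-1 .
\]
The classical capacity is known for $k=1$~\cite{SJcoll} and for $t=1$~\cite{BU}. In general, the star-product scheme~\cite{FGHK} has rate $1-\kappa/n$, and its authors conjectured a capacity formula that tends to this rate as $m\to\infty$. The formula fails for $m=2$~\cite{SJconj}. For $k,t\ge2$, the converse bounds known to us that reach its limit assume linearity together with a further condition~\cite{WS,HFLH,SZ}.

In quantum PIR (QPIR), the servers share entanglement and answer with quantum systems. Song and Hayashi~\cite{SH1,SH2} showed that this can double the rate for replicated storage. Allaix \emph{et al.}~\cite{source} treated MDS-coded storage and obtained the capacity
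\begin{equation}\label{eq:Cstar}
C^\star=\min\Big\{1,\ \frac{2(n-\kappa)}{n}\Big\}
\end{equation}
in two settings, each with its own converse. The first is stabilizer and dimension-squared QPIR induced from strongly linear PIR \cite[Cor.~IV.1]{source}. There the converse imports a classical capacity theorem from~\cite{HFLH}. The second is unrestricted QPIR with $t=1$ and $m\to\infty$ \cite[Cor.~IV.2]{source}. There the converse takes three lemmas and an induction over the servers. Their scheme relies on weakly self-dual Reed--Solomon codes. Later schemes~\cite{QCSA,Nsum,LJ} use a pair of dual codes instead, but we know of no later simplification of the converse.

\subsection{Contributions}

\begin{table}[t]
\centering
\caption{Converse bounds giving the asymptotic capacity $C^\star$}
\label{tab:results}
\begin{tabular}{|l|c|l|}
\hline
Schemes & Collusion & Proof\\
\hline
Dimension-squared, strongly linear & any $t$ & \cite{source}, using \cite{HFLH}\\
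All & $t=1$ & \cite{source}\\
All & any $t$ & Theorem~\ref{theo:conv}\\
\hline
\end{tabular}
\end{table}

Our main contribution is a single converse for both settings (Table~\ref{tab:results}). Its proof consists of two applications of the chain rule. It uses no linearity, no classical capacity theorem and no induction. Since it holds for all schemes, it also answers the first open problem of~\cite{source} for $m\to\infty$.

We keep the plan of the $t=1$ proof in~\cite{source}: some servers reveal almost nothing about the desired file, and the others convey at most two bits per qubit. That the first group should have $\kappa$ members is suggested by the results on linear schemes in~\cite{WS,HFLH}. The averaging over files is the one used for random access codes~\cite{Nayak}. The new step is to examine $t$ of the $\kappa$ answers together with the \emph{storage and unprocessed quantum systems} of the other $k-1$ servers. These data suffice to produce all $\kappa$ answers, yet they depend on only $t$ queries, so privacy applies to them.

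For achievability we claim only a shorter presentation. The queries are those of~\cite{FGHK}, with a cyclic schedule in the manner of~\cite{TGE}. The mixed stabilizer state is from~\cite{SH2}, and the pair of dual codes is from~\cite{QCSA,Nsum}. One interpolation identity verifies the whole scheme, over any field with at least $n$ elements. No self-dual codes, symplectic bases or Cauchy--Vandermonde matrices appear, and neither odd $n$ nor $\kappa<n/2$ is a separate case.

Finally, \cite[Cor.~IV.1]{source} is stated for every $m$. In that form it is false for three of its four capacities (Section~\ref{sec:examples}). We prove it for all four when $m\ge n/(n-\kappa)$, and for the fourth, that of symmetric stabilizer QPIR, for all $m\ge2$.

\subsection{Organization}

Sections~\ref{sec:prelim} and~\ref{sec:notions} contain the background and definitions, and Section~\ref{sec:main} states the results. The scheme is in Section~\ref{sec:achieve} and the converse in Section~\ref{sec:conv}; these two prove the asymptotic capacity. The rest of Section~\ref{sec:converse} concerns a fixed number of files.

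\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $[n]=\{1,\dots,n\}$. A set used as a subscript selects the corresponding variables or systems, and juxtaposed systems are taken jointly. Logarithms are binary, and $h_2$ is the binary entropy.

\subsection{Linear codes and distributed data storage}

The database $X$ consists of independent uniform files $X^1,\dots,X^m\in\Fq^{\beta\times k}$, each of $L=k\beta\log q$ bits. Let $\mathbf G$ generate an $[n,k]$ MDS code. The $s$-th column of $X^i\mathbf G$ is the \emph{piece} $Y^i_s$, and its entry in row $b$ is $Y^{i,b}_s$. Server $s$ stores $Y_s=(Y_s^1,\dots,Y_s^m)\in\Fq^{m\beta}$.

By the MDS property, $X^i\mapsto(Y^i_1,\dots,Y^i_k)$ is a linear bijection. Hence the pieces $Y^i_j$ with $i\in[m]$ and $j\in[k]$ are independent. This remains true after any relabeling of the servers.

For a Reed--Solomon code, the rows of $X^i\mathbf G$ have the form $(f(\alpha_s))_{s\in[n]}$, where $\deg f<k$ and the $\alpha_s\in\Fq$ are distinct. Put $\lambda_s=\prod_{l\ne s}(\alpha_s-\alpha_l)^{-1}$. Comparing coefficients of $x^{n-1}$ in Lagrange's formula gives
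\begin{equation}\label{eq:lagrange}
\sum_{s=1}^n\lambda_sf(\alpha_s)=0\qquad\text{if }\deg f\le n-2 .
\end{equation}

\subsection{Quantum information theory}

We use the following textbook facts~\cite{Wilde}, in which $U,U_1,\dots,U_r$ are classical and $\cB,\cC$ are quantum systems. A channel applied to $\cB$ cannot increase $I(U;\cB)$ (data processing), and $I(U;\cB)\le\log\dim\cB$ (Holevo's bound). For independent $U_1,\dots,U_r$, the chain rule reads
\begin{equation}\label{eq:chain}
I(U_{[r]};\cB)=\sum_{j=1}^r I(U_j;\cB\,U_{[j-1]}) .
\end{equation}
Conditional entropies of $\cC$ lie between $\pm\log\dim\cC$, so
\begin{equation}\label{eq:dense}
I(U;\cB\cC)\le I(U;\cB)+2\log\dim\cC .
\end{equation}
Finally, if a uniform $L$-bit variable $U$ can be guessed from $\cB$ with error at most $\epsilon\le1/2$, then $I(U;\cB)\ge(1-\epsilon)L-h_2(\epsilon)$ (Fano's inequality).

\subsection{Stabilizer formalism}

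Let $\chi$ be a nontrivial additive character of $\Fq$. On $n$ qudits with basis $\{|\bx\rangle:\bx\in\Fq^n\}$, define $\sX(\ba)|\bx\rangle=|\bx+\ba\rangle$ and $\sZ(\bb)|\bx\rangle=\chi(\bb\cdot\bx)|\bx\rangle$. Both act qudit by qudit. We need only the syndrome measurement of a CSS code~\cite{CS,Steane}.

\begin{prop}\label{prop:css}
Let $U_1,U_2\subseteq\Fq^n$ be orthogonal subspaces. There is a state $\sigma$ with the following property. The result of applying $\sX(\ba)\sZ(\bb)$ to $\sigma$ depends only on the values $\bu\cdot\ba$ $(\bu\in U_1)$ and $\bv\cdot\bb$ $(\bv\in U_2)$, and a fixed measurement reveals these values with certainty.
\end{prop}

\begin{proof}
We have $\sZ(\bb)\sX(\ba)=\chi(\ba\cdot\bb)\sX(\ba)\sZ(\bb)$, so the operators $\sZ(\bu)$, $\bu\in U_1$, and $\sX(\bv)$, $\bv\in U_2$, commute. Their common fixed space contains $\sum_{\bv\in U_2}|\bv\rangle$. Let $\sigma$ be maximally mixed on that space. The operator $\sX(\ba)\sZ(\bb)$ maps the fixed space onto the joint eigenspace with eigenvalues $\chi(\bu\cdot\ba)$ and $\chi(-\bv\cdot\bb)$. Different values give different, hence orthogonal, eigenspaces.
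\end{proof}

\section{Notions of PIR}\label{sec:notions}

\subsection{Classical PIR}

To request file $\iota$, the user draws $Q=(Q_1,\dots,Q_n)$ independently of $X$ and sends $Q_s$ to server $s$. \emph{Privacy} means that for every set $\cT$ of at most $t$ servers, the distribution of $Q_\cT$ does not depend on $\iota$. Server $s$ returns an answer $B_s$, and the user decodes $X^\iota$ from $\iota$, $Q$ and the answers. The rate is $L$ divided by the total length of the answers.

A scheme is \emph{linear} if it has $\gamma$ iterations, in each of which server $s$ returns the inner product of $Y_s$ with a query vector. Thus $B_s\in\Fq^\gamma$. It is \emph{strongly linear}~\cite{HFLH} if each symbol of $X^\iota$ is a linear combination of the $n$ answers of one iteration, where neither the iteration nor the coefficients depend on the user's randomness. We allow the symbols to be taken in any fixed basis of the file. This includes the scheme of~\cite{source}, whose iterations return coded symbols.

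\subsection{Quantum PIR}

The queries are as above. The servers share a state on $\cH_1\otimes\dots\otimes\cH_n$ that is independent of $X$, $\iota$ and $Q$. Server $s$ applies a channel from $\cH_s$ to $\cA_s$, chosen according to $(Q_s,Y_s)$, and sends $\cA_s$, which has dimension $d\ge2$. The user measures $\cA=\cA_{[n]}$, knowing $\iota$ and $Q$.

The rate is $R=L/(n\log d)$. The error is the largest, over $\iota$, of the probability that the outcome differs from $X^\iota$. The scheme is \emph{symmetric} if the received state depends only on $\iota$, $Q$ and $X^\iota$; for error-free schemes this is equivalent to the entropic condition in~\cite{source}. The capacity $C_{m,\epsilon}$ of a class is the supremum of the limiting rates of sequences of schemes in the class whose limiting error is at most $\epsilon$.

A \emph{dimension-squared} scheme induced from a classical scheme uses the classical queries, and the channel of server $s$ is determined by the classical answer $B_s$, whose alphabet has at most $d^2$ elements. Directly from this definition,
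\begin{equation}\label{eq:double}
R\le2\cdot(\text{rate of the classical scheme}),
\end{equation}
which is the bound behind \cite[Thm.~IV.1]{source}. A \emph{stabilizer} scheme is the special case in which the shared state lies in a stabilizer code and each server applies $\sX(a)\sZ(b)$ to one qudit for each pair $(a,b)$ of its answer symbols. Below, both classes are understood to be induced from strongly linear PIR.

\section{Main results}\label{sec:main}

\begin{theo}[Converse]\label{theo:conv}
Let $\kappa\le n$. Every QPIR scheme with $m$ files and error at most $\epsilon\le1/2$ satisfies
\[
(1-\epsilon)R\le\min\Big\{1,\ \frac{2(n-\kappa)}{n}+\frac{2kt}{nm}\Big\}+\frac{h_2(\epsilon)}{n}.
\]
\end{theo}

\begin{theo}[Achievability]\label{theo:ach}
Let $\kappa<n\le q$. For Reed--Solomon storage over $\Fq$ and every $m$, there is an error-free symmetric stabilizer scheme of rate $C^\star$.
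\end{theo}

Theorem~\ref{theo:conv} bounds the largest class and Theorem~\ref{theo:ach} gives a scheme in the smallest. Together they yield the following.

\begin{coro}[Asymptotic capacity]\label{coro:asym}
Let $\kappa<n$. For stabilizer, dimension-squared and unrestricted QPIR, with or without symmetry,
\[
\lim_{\epsilon\to0}\lim_{m\to\infty}C_{m,\epsilon}=\lim_{m\to\infty}C_{m,0}=C^\star .
\]
\end{coro}

The inner limit on the left may be read as an upper or a lower limit. For $\kappa\ge n$ the limits are $0$, by Theorem~\ref{theo:conv} with $t$ lowered to $n-k+1$. The case $t=1$ is \cite[Cor.~IV.2]{source}.

For the two restricted classes, the term $2kt/(nm)$ can be removed. This gives the corrected form of \cite[Cor.~IV.1]{source}.

\begin{theo}[Capacity for a fixed number of files]\label{theo:finite}
Let $\kappa<n$. Then $C_{m,0}=C^\star$
\begin{itemize}
\item[(a)] for stabilizer and dimension-squared QPIR, with or without symmetry, if $m\ge n/(n-\kappa)$;
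\item[(b)] for symmetric stabilizer QPIR, if $m\ge2$.
\end{itemize}
\end{theo}

\section{Achievability}\label{sec:achieve}

\subsection{Description of the scheme}

Let $\beta=\min\{n,2(n-\kappa)\}$. Split $[\beta]$ into sets $J_1,J_2$ of sizes $c_1=\lceil\beta/2\rceil$ and $c_2=\lfloor\beta/2\rfloor$, both at most $n-\kappa$. Since $c_1+c_2\le n$, identity~\eqref{eq:lagrange} shows that
\begin{align*}
U_1&=\{(\lambda_sg(\alpha_s))_s:\deg g<c_1\},\\
U_2&=\{(g(\alpha_s))_s:\deg g<c_2\}
\end{align*}
are orthogonal. Server indices are read modulo $n$, and $\mathbf e_{\iota,b}\in\Fq^{m\beta}$ is the unit vector for row $b$ of file $\iota$. In round $r$, row $b$ is fetched from server $b+r$.

\begin{prot}
For each $r\in[k]$:
\begin{enumerate}
\item \textbf{Entanglement.} The servers share a fresh copy of the state $\sigma$ of Proposition~\ref{prop:css}, one qudit each.
\item \textbf{Query.} For $p=1,2$, the user draws a fresh uniform vector $\mathbf P_p(x)$ of $m\beta$ polynomials of degree less than $t$. Server $s$ receives
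\[
Q_{p,s}=\mathbf P_p(\alpha_s)+\sum_{b\in J_p:\ b+r\equiv s}\mathbf e_{\iota,b}.
\]
\item \textbf{Response.} Server $s$ computes $B_{p,s}=Y_s\cdot Q_{p,s}$, applies $\sX(B_{1,s})\sZ(\lambda_sB_{2,s})$ and sends its qudit.
\item \textbf{Measurement.} The user measures as in Proposition~\ref{prop:css}.
\end{enumerate}
\end{prot}

The factor $\lambda_s$ can be absorbed into the query, so the response has the stabilizer form. The column multipliers of a generalized Reed--Solomon code can be absorbed in the same way.

\subsection{Properties of the scheme}

\begin{proof}[Proof of Theorem~\ref{theo:ach}]
The values of $\mathbf P_p$ at any $t$ points are independent and uniform, which gives privacy.

The random part $Y_s\cdot\mathbf P_p(\alpha_s)$ of the answer is the value at $\alpha_s$ of a polynomial of degree at most $\kappa-1$. If $\deg g<c_p$, its product with $g$ has degree at most $n-2$. Hence~\eqref{eq:lagrange} gives
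\begin{equation}\label{eq:decode}
\sum_{s=1}^n\lambda_sg(\alpha_s)B_{p,s}=\sum_{b\in J_p}\lambda_{b+r}\,g(\alpha_{b+r})\,Y^{\iota,b}_{b+r}.
\end{equation}
By Proposition~\ref{prop:css}, the user learns these sums and the received state depends on nothing else. The scheme is therefore symmetric.

Choosing $g$ to vanish at all but one of the $c_p$ points $\alpha_{b+r}$ isolates each $Y^{\iota,b}_{b+r}$. After $k$ rounds the user has $k$ distinct coded symbols of every row, and so has $X^\iota$. The coefficients in~\eqref{eq:decode} are fixed, so the classical scheme is strongly linear.\footnote{The proof needs only that each iteration targets $c_p$ distinct servers and that each row is targeted at $k$ distinct servers. To make every iteration return \emph{uncoded} symbols, take $\mathbf G$ systematic and write $c_p=uk+v$ with $0\le v<k$. Rotate $v$ rows of $J_p$ through servers $1,\dots,k$, and fetch the other rows whole, $u$ per round, from servers $k+1,\dots,k+uk$.} The rate is $k\beta/(kn)=C^\star$.
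\end{proof}

\section{Converse}\label{sec:converse}

For $j\in[k]$, let
\[
\cT_j=\{j\}\cup\{k+1,\dots,\kappa\}.
\]
This set has $t$ elements, and its complement in $[\kappa]$ is $[k]\setminus\{j\}$.

\subsection{Proof of Theorem~\ref{theo:conv}}\label{sec:conv}

All mutual informations below are computed for a fixed value of $Q$. Let $\cE_j=(\cH_l,Y_l)_{l\in[k]\setminus\{j\}}$. In the state where the servers in $\cT_j$ have answered and the others have not yet acted, define
\[
\delta_j^i=I(Y_j^i;\cA_{\cT_j}\cE_j).
\]
This number depends on $Q$ only through $Q_{\cT_j}$. By privacy, its mean $\bar\delta^i_j$ is the same whichever file is requested.

\emph{Chain rule over the files.} The pieces $Y_j^1,\dots,Y_j^m$ are independent, and $Y_j$ is independent of $\cE_j$. By~\eqref{eq:chain}, data processing and~\eqref{eq:dense},
\begin{equation}\label{eq:files}
\sum_{i=1}^m\delta^i_j\le I(Y_j;\cA_{\cT_j}\cE_j)\le2t\log d .
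\end{equation}

\emph{Chain rule over the servers.} From $\cA_{\cT_j}\cE_j$ one obtains $\cA_{[\kappa]}Y^i_{[j-1]}$ by running the channels of the servers in $[k]\setminus\{j\}$. By~\eqref{eq:chain} and data processing,
\begin{equation}\label{eq:servers}
I(X^i;\cA_{[\kappa]})=\sum_{j=1}^kI(Y^i_j;\cA_{[\kappa]}Y^i_{[j-1]})\le\sum_{j=1}^k\delta^i_j .
\end{equation}

By~\eqref{eq:files}, some file $\iota$ has $\sum_j\bar\delta_j^\iota\le(2kt/m)\log d$. Let the user request that file. Fano's inequality, \eqref{eq:dense} and~\eqref{eq:servers} give
\begin{align*}
(1-\epsilon)L-h_2(\epsilon)&\le\mathbb E_Q\,I(X^\iota;\cA)\\
&\le2(n-\kappa)\log d+\frac{2kt}{m}\log d .
\end{align*}
Also $I(X^\iota;\cA)\le n\log d$ by Holevo's bound. Dividing by $n\log d\ge n$ proves the theorem. \hfill$\square$

\begin{remark}[Classical PIR]\label{rem:classical}
For classical systems, \eqref{eq:dense} holds with $H(\cC)$ in place of $2\log\dim\cC$. Put $D_s=H(B_s\mid Q_s)$, which does not depend on the request. For any classical scheme, with or without shared randomness, the proof then gives
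\[
(1-\epsilon)L-h_2(\epsilon)\le\sum_{s>\kappa}D_s+\frac1m\sum_{j=1}^k\sum_{s\in\cT_j}D_s .
\]
Averaged over the $n$ cyclic relabelings of the servers, the right side becomes $\big(1-\frac\kappa n+\frac{kt}{nm}\big)\sum_sD_s$. So the star-product rate $1-\kappa/n$ is optimal as $m\to\infty$, as conjectured in~\cite{FGHK}.
\end{remark}

\subsection{Proof of Theorem~\ref{theo:finite}}

Theorems~\ref{theo:conv} and~\ref{theo:ach} give $C^\star\le C_{m,0}\le1$. It remains to show $C_{m,0}\le2(n-\kappa)/n$.

Write $B(X,Q)$ for the classical answers, which are linear in $X$. Let $\cQ_\iota$ be the set of queries that can occur under request $\iota$, and let $\cQ=\bigcup_\iota\cQ_\iota$. Call $X$ \emph{elementary} if at most one of the pieces $Y^i_j$, $i\in[m]$, $j\in[k]$, is nonzero. Every database is a sum of elementary ones. If $Y^i_j$ is the nonzero piece, the servers in $[k]\setminus\{j\}$ answer $0$, so $B_{[\kappa]}(X,Q)$ depends on $Q$ only through $Q_{\cT_j}$. Privacy therefore gives:
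\begin{itemize}
\item[$(*)$] For every elementary $X$, every $Q\in\cQ$ and every $\iota$, some $Q'\in\cQ_\iota$ has $B_{[\kappa]}(X,Q')=B_{[\kappa]}(X,Q)$.
\end{itemize}

\emph{Part (a).} Consider one iteration, so that $B(X,Q)\in\Fq^n$. Let $V_\iota$ be the space of those $\bw\in\Fq^n$ for which the linear form $X\mapsto\bw\cdot B(X,Q)$ is the same for all $Q\in\cQ_\iota$. Define $V\subseteq V_\iota$ in the same way with $\cQ$ in place of $\cQ_\iota$. Every $\bw\in V_\iota$ of weight at most $\kappa$ lies in $V$: relabel the servers so that its support is in $[\kappa]$, and apply $(*)$ and linearity.

Let $\ell_\iota$ be the number of symbols of $X^\iota$ decoded from this iteration under request $\iota$, so that $\ell_\iota\le\dim V_\iota$. We claim that
\begin{equation}\label{eq:iteration}
\ell_1+\dots+\ell_m\le m(n-\kappa).
\end{equation}
This is clear unless some $V_\iota$ has dimension greater than $n-\kappa$. Such a space has an echelon basis of vectors of weight at most $\kappa$, so it equals $V$. Then every $V_{\iota'}\supseteq V$ has dimension greater than $n-\kappa$, and so also equals $V$. The decoded symbols of all $m$ files are thus linearly independent forms that come from the single space $V$. There are at most $n\le m(n-\kappa)$ of them, which proves~\eqref{eq:iteration}.

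Summing~\eqref{eq:iteration} over the $\gamma$ iterations gives $k\beta\le\gamma(n-\kappa)$. The classical rate is therefore at most $1-\kappa/n$, and~\eqref{eq:double} finishes the proof.

\emph{Part (b).} The answer vectors whose operations leave the shared state unchanged form an additive group $\Gamma$, and the received state depends only on the coset $B+\Gamma$. If $Q'\in\cQ_\iota$ and $X^\iota=0$, then $B(X,Q')\in\Gamma$, because by symmetry $X$ gives the same state as the zero database.

Since $m\ge2$, every elementary $X$ has $X^\iota=0$ for some $\iota$. By $(*)$, for any $Q\in\cQ$ the vector $B(X,Q)$ agrees on $[\kappa]$ with an element of $\Gamma$. By additivity this holds for every $X$. Every received state therefore arises from an answer vector that vanishes on $[\kappa]$, and there are at most $d^{2(n-\kappa)}$ such vectors. Hence $I(X;\cA)\le2(n-\kappa)\log d$ for every $Q$, and Fano's inequality finishes the proof. \hfill$\square$

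\subsection{Why a condition on $m$ is needed}\label{sec:examples}

These examples are not used in the proofs. The first also shows that the classical bound quoted in \cite[Prop.~III.1]{source} does not hold for every $m$.

\begin{exam}[Without symmetry]
Let $(n,k,t,m)=(6,1,5,2)$ and $\beta=3$. Whatever the request, each server returns a different one of the six stored symbols. This scheme is private and strongly linear, with rate $1/2>1-\kappa/n=1/6$. Repeat the iteration and send the answer $(a,a)$ as $\sX(a)\sZ(a)|0\rangle=|a\rangle$. The result is a stabilizer scheme, hence also a dimension-squared one, of rate $1/2>C^\star=1/3$.
\end{exam}

\begin{exam}[Symmetric and dimension-squared]
Let $m=2$ and $t=\beta=1$, and use the binary $[n,n-1]$ parity-check code with $6\mid n$. Then $C^\star=2/n$. Group the servers into triples. The three bits $Y^\iota_s$ of a triple are determined by two pairwise sums and their majority.

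For a set $S$ of servers, send a uniform $\mathbf h\in\mathbb F_2^2$ to the servers outside $S$, and $\mathbf h+\mathbf e_{\iota,1}$ to those in $S$. The answers add up to $\sum_{s\in S}Y^\iota_s$. Proposition~\ref{prop:css} with $U_1=U_2=\langle(1,\dots,1)\rangle$ thus delivers all $2n/3$ pairwise sums, and nothing else, for $n/3$ qubits per server.

For the majority, send $z$, $z+\iota$ and $z+2\iota$ modulo $3$ to the servers of a triple, with $z$ uniform. Each server appends eight bits to its classical answer: $Y_s$ itself, and $Y_s$ again in the one of three slots named by its share, with zeros in the other two. The first two bits make the classical scheme strongly linear. The appended bits of a triple determine its majority. Indeed, if two servers have $Y_s\ne0$, their shares are visible and determine $\iota$; otherwise the majority is $0$.

Every function of three finite inputs has a protocol with shared randomness in which each party sends one message, the messages determine the value, and their joint distribution depends only on that value~\cite{FKN,IK}. Use it to send the majority with $c\ge4$ bits per server, where $c$ is independent of $n$. The resulting scheme is private, symmetric and error-free. It is dimension-squared because $2n/3+8\le2(n/3+c)$. Its rate $(n-1)/(n(n/3+c))$ exceeds $2/n$ for large $n$.
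\end{exam}

\section{Conclusion}

The asymptotic capacity of QPIR from MDS-coded and colluding servers follows from one interpolation identity and two applications of the chain rule. The restrictions to strongly linear PIR or to $t=1$ are not needed, and the same converse gives the classical asymptotic capacity.

Two questions are left open. One is the exact capacity of unrestricted schemes for fixed $m$, which Theorems~\ref{theo:conv} and~\ref{theo:ach} place within $2kt/(nm)$ of $C^\star$. The other is the value, for $m<n/(n-\kappa)$, of the three restricted capacities considered in Section~\ref{sec:examples}.

\end{document}
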